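\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sym}{Sym}

\title{Secant varieties of tensors and flags via finite Heisenberg groups}
\author{Claude}
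\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dimensions and the degrees of secant varieties obey
congruences. Let $X$ be an irreducible projective variety in a tensor
space of dimension $N$, stable under changes of basis in the factors.
Then the $s$-th secant defect of $X$ is a multiple of $\gcd(s,N)$. The
same holds in half-spin representations, and an analogue holds for every
embedded partial flag variety. As a consequence, if $d=\dim X+1$ divides
$N$ and $8N\geq d^3$, then no secant variety of $X$ is defective and the
generic rank is exactly $N/d$. For Segre and flag varieties we also
obtain congruences for the degrees of secant varieties and for the number
of decompositions of a general tensor. For example, if $n\geq6$ is a
multiple of $3$, then so is the number of minimal decompositions of a
general element of $\Sch_{(2,1)}\CC^n$.
\end{abstract}

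\maketitle

\section{Introduction}

\subsection{Motivation and guiding questions}

Let $X\subseteq\PP(W)$ be an irreducible nondegenerate complex projective
variety, and put $N=\dim W$ and $d=\dim X+1$. A count of parameters
predicts that the secant variety $\sigma_s(X)$ has dimension
$\min\{sd,N\}-1$. The amount by which the true dimension is smaller is
the \emph{defect} $\delta_s(X)$. When $X$ consists of the simplest
tensors of some kind, the defects decide how many summands a general
tensor needs.

Complete answers exist for only a few families. The model is the
Alexander--Hirschowitz theorem \cite{AH} for Veronese varieties. Recently
Bernardi, Canino and Isoldi \cite{BCI} settled the case of the flag
varieties $\Fl(1,2;\CC^n)$ in their minimal embedding. Results of this
type rest on inductions built for one family, and their hardest part is
the range where $sd$ is close to $N$. The uniform method of Taveira
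Blomenhofer and Casarotti \cite{BC} applies to every invariant variety in
an irreducible representation, but it leaves exactly this range open.

We ask what symmetry alone can say there. Can it force a defect that is
known to be small to be zero? Does it also constrain the degrees of
secant varieties and the number of decompositions? Both questions have a
positive answer, which comes from finite abelian subgroups of the
symmetry group.

Our first result holds with no numerical hypothesis. Let
$W=V_1\otimes\cdots\otimes V_k$, and let $X$ be stable under
$\GL(V_1)\times\cdots\times\GL(V_k)$. The Divisibility Theorem
(Theorem~\ref{thm:divisibility}) states that
\[
\gcd(s,N)\ \text{ divides }\ \delta_s(X)
\qquad\text{for every }s\geq1 .
\]
It also covers invariant varieties in half-spin representations.
Theorem~\ref{thm:flagdim} is its analogue for all partial flag varieties
in all homogeneous embeddings.

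Our second result turns this congruence into an exact formula. A defect
of an invariant variety is always smaller than $d^2/8$, so a large
modulus forces it to vanish. Theorem~\ref{thm:perfect} gives, for the
same varieties $X$,
\[
d\mid N\ \text{ and }\ 8N\geq d^3
\quad\Longrightarrow\quad
\delta_s(X)=0\ \text{ for every }s .
\]
The case $d\mid N$ is the one in which the parameter count leaves no room
at all. The proof uses no induction on the format, no description of the
tangent spaces of $X$, and no computer.

Our third result concerns degrees. Suppose that a general point of
$\sigma_s(X)$ has a finite number $\nu_s(X)$ of decompositions.
Theorems~\ref{thm:segredeg} and~\ref{thm:flagdeg} give explicit prime
powers dividing $s\,\nu_s(X)\deg\sigma_s(X)$ for Segre varieties and for
flag varieties. For $X=(\PP^{a-1})^k$ with $k\geq4$ this number is a
multiple of $a^{\lfloor k-2\sqrt k\rfloor}$, while $N=a^k$. For the
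family of \cite{BCI} we deduce that the general tensor is not
identifiable when $n\geq6$ is a multiple of $3$; see
Corollary~\ref{cor:twostep}.

These results do not classify the defective flag varieties, and they do
not prove the conjecture of Abo, Ottaviani and Peterson \cite{AOP} on
Segre varieties. The congruence for defects is empty when $s$ is prime to
$N$, and Theorem~\ref{thm:perfect} needs the hypothesis $d\mid N$.

\subsection{Previous work}

Tensor formats of generic rank exactly $N/d$ are called \emph{perfect}.
Families of them were found by Strassen \cite{Strassen}, by Catalisano,
Geramita and Gimigliano \cite{CGG} through perfect codes, and by Abo,
Ottaviani and Peterson \cite{AOP}. These arguments use the explicit form
of the tangent spaces of a Segre variety. For an arbitrary invariant
variety in an irreducible representation, \cite{BC} proves that
$\delta_s(X)=0$ when $|s-N/d|\geq d$. The tool there is a stationarity
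lemma that goes back to \AA dlandsvik \cite{Adlandsvik} and Nenashev
\cite{Nenashev}. We use the same lemma, and
Theorem~\ref{thm:perfect} removes the remaining interval under its
hypotheses. Numbers of decompositions in small perfect formats were
computed numerically by Hauenstein, Oeding, Ottaviani and Sommese
\cite{HOOS}.

The Divisibility Theorem was suggested by the regularity lemma of
Ivanyos, Qiao and Subrahmanyam \cite{IQS}, according to which the generic
rank of the $e$-th blow-up of a space of matrices is a multiple of $e$.
Their proof uses division algebras. Ours uses the fixed point lemma of
Reichstein and Youssin, in the form given by Koll\'ar and Szab\'o in the
appendix to \cite{RY}. The subgroups in Section~\ref{sec:degrees} are the
stabilizer groups of quantum coding theory, and one of them is found by a
Gilbert--Varshamov count as in \cite{CRSS}. We do not know of an earlier
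appearance of the congruences proved here.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and contains the fixed point
lemma. In Section~\ref{sec:divisibility} we degenerate the span of
general tangent spaces to an invariant subspace, which gives the
congruences for dimensions. Section~\ref{sec:perfect} bounds the defect
and determines generic ranks. Section~\ref{sec:degrees} treats degrees
and numbers of decompositions, and ends with the varieties
$\Fl(1,2;\CC^n)$.

\section{Secant varieties, Heisenberg symmetry, and fixed points}
\label{sec:prelim}

\noindent All varieties are complex. Throughout, $X\subseteq\PP(W)$ is an
irreducible nondegenerate projective variety, $N=\dim W$ and
$d=\dim X+1$. We write $\Gr(m,W)$ for the Grassmannian of
$m$-dimensional subspaces of $W$, and $v_p$ for the $p$-adic valuation.

\subsection{Secant varieties and Terracini's Lemma}

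The secant variety $\sigma_s(X)$ is the closure of the set of points
lying in the span of $s$ points of $X$. We set
\[
f(0)=0,\qquad f(s)=\dim\sigma_s(X)+1,\qquad
\delta_s(X)=\min\{sd,N\}-f(s).
\]
The \emph{generic rank} of $X$ is the least $s$ with $f(s)=N$. For a
smooth point $P\in X$, let $\widehat T_PX\subseteq W$ be the affine
tangent space, which has dimension $d$.

\begin{theorem}[Terracini's Lemma]\label{thm:terracini}
For general $P_1,\ldots,P_s\in X$ one has
\[
\dim\bigl(\widehat T_{P_1}X+\cdots+\widehat T_{P_s}X\bigr)=f(s).
\]
\end{theorem}

Let $\lambda$ be a nonempty partition with fewer than $n$ rows, and let
$n_1<\cdots<n_k$ be its distinct column heights. Following \cite{BCI}, we
write $F_{\lambda,n}\subseteq\PP(\Sch_\lambda\CC^n)$ for the closed
$\GL_n$-orbit. It is the flag variety $\Fl(n_1,\ldots,n_k;\CC^n)$. A
scalar matrix $t$ acts on $\Sch_\lambda\CC^n$ as $t^{|\lambda|}$.

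\subsection{Heisenberg symmetry}

\begin{definition}\label{def:heisenberg}
We say that $X$ has \emph{Heisenberg symmetry} if $W$ has a basis
$(e_u)_{u\in U}$, indexed by a finite abelian group $U$, with the
following two properties.
\begin{enumerate}
\item There is a homomorphism $U\to\PGL(W)$, $v\mapsto S_v$, such that
$S_v$ preserves $X$ and maps $[e_u]$ to $[e_{u+v}]$ for all $u$.
\item There is a torus $\TT\subseteq\PGL(W)$ that preserves $X$ and
contains the transformation $D_\chi\colon e_u\mapsto\chi(u)e_u$ for every
character $\chi\in\widehat U$.
\end{enumerate}
\end{definition}

The lifts of $S_v$ and $D_\chi$ to $\GL(W)$ commute up to the scalar
$\chi(v)$. Hence the abelian group $U\times\widehat U$ acts on $\PP(W)$.

\begin{example}[Tensors]\label{ex:tensors}
Let $W=\CC^{a_1}\otimes\cdots\otimes\CC^{a_k}$, with the standard basis
indexed by $U=\prod_i\ZZ/a_i$. Let $S_v$ be the tensor product of cyclic
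shifts of the bases, and let $\TT$ be the image of the diagonal matrices
of the factors. Every $X$ that is stable under $\prod_i\GL_{a_i}$ then
has Heisenberg symmetry.
\end{example}

\begin{example}[Spinors]\label{ex:spinors}
Let $W=\bigwedge^{\mathrm{even}}\CC^l$ be a half-spin representation of
$\mathrm{Spin}_{2l}$. Its standard basis $e_I$ is indexed by the group
$U$ of even subsets of $\{1,\ldots,l\}$ under symmetric difference. Let
$\gamma_j$ be the sum of exterior multiplication by the $j$-th basis
vector and contraction with the $j$-th dual vector. The $\gamma_j$
anticommute and have square one. For $J\in U$ the product
$S_J=\prod_{j\in J}\gamma_j$ lies in the spin group and maps $e_I$ to
$\pm e_{I+J}$. Up to scalars, the maximal torus acts by
$e_I\mapsto(\prod_{i\in I}t_i)e_I$, and the choices $t_i=\pm1$ give all
the $D_\chi$. So every $\mathrm{Spin}_{2l}$-stable $X$ has Heisenberg
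symmetry.
\end{example}

\begin{lemma}\label{lem:cosets}
In the setting of Definition~\ref{def:heisenberg}, let $\Gamma\subseteq U$
be a subgroup. If a subspace $M\subseteq W$ is stable under
$\Gamma\times\widehat U$, then $|\Gamma|$ divides $\dim M$. In
particular, the only subspaces stable under $U\times\widehat U$ are $0$
and $W$.
\end{lemma}

\begin{proof}
The vectors $e_u$ are eigenvectors of $\widehat U$ with pairwise distinct
characters. Hence $M$ is spanned by a subset of them. The set of their
indices is stable under translation by $\Gamma$, so it is a union of
cosets of $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $A,B\in\GL(W)$ satisfy $AB=\zeta BA$ with $\zeta\in\CC^*$. If both
preserve a subspace $M$, then $\zeta^{\dim M}=1$.
\end{lemma}

\begin{proof}
Restrict the identity to $M$ and take determinants.
\end{proof}

\subsection{The fixed point lemma}

The next statement is a special case of \cite[Proposition~A.2]{RY}. We
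include the short proof of Koll\'ar and Szab\'o.

\begin{lemma}[Going down]\label{lem:down}
Let a finite abelian group $H$ act on a smooth irreducible variety $Y$
and on a projective variety $Z$. Suppose that there is an $H$-equivariant
rational map $Y\dashrightarrow Z$. If $H$ fixes a point of $Y$, then it
fixes a point of $Z$.
\end{lemma}

\begin{proof}
We use induction on $\dim Y$; the case of a point is clear. Blow up a
fixed point $y\in Y$. The exceptional divisor $\PP(T_yY)$ is $H$-stable.
It contains a fixed point, because the abelian group $H$ has an
eigenvector in $T_yY$. A rational map from a smooth variety to a
projective variety is defined in codimension one. So the given map
induces an equivariant rational map $\PP(T_yY)\dashrightarrow Z$, to
which the induction hypothesis applies.
\end{proof}

\section{Invariant limits and the Divisibility Theorem}
\label{sec:divisibility}

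\subsection{Invariant limits of Terracini spans}

If we simply move $s$ points into an orbit of a finite group, the span of
their tangent spaces may drop in dimension. We need an invariant subspace
that has the \emph{generic} dimension $f(s)$. The fixed point lemma
provides one.

\begin{proposition}[Invariant limit]\label{prop:limit}
Let $H\subseteq\PGL(W)$ be a finite abelian group preserving $X$, and let
$H_0\subseteq H$ be a subgroup whose index divides $s$. Suppose that
there are a smooth irreducible $H_0$-variety $Y$ with a fixed point $y_0$
and a dominant $H_0$-equivariant rational map
$\varphi\colon Y\dashrightarrow X$. Then $W$ contains an $H$-stable
subspace of dimension $f(s)$.
\end{proposition}

\begin{proof}
Write $s=m\,[H:H_0]$, let $H_0$ act diagonally on $Y^m$, and put
\[
\mathcal Y=\bigl\{\,\eta=(\eta_1,\ldots,\eta_m)\colon H\to Y^m\ \big|\
\eta(h_0h)=h_0\,\eta(h)\ \text{ for }h_0\in H_0,\ h\in H\,\bigr\}.
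\]
Evaluation on a set $R$ of coset representatives identifies $\mathcal Y$
with $Y^s$, so $\mathcal Y$ is smooth and irreducible. The group $H$ acts
on it by $(g\eta)(h)=\eta(hg)$. The constant map with value
$(y_0,\ldots,y_0)$ belongs to $\mathcal Y$ and is fixed by $H$.

To a general $\eta\in\mathcal Y$ we attach the $s$ points
\[
P_{h,i}(\eta)=h^{-1}\varphi(\eta_i(h))\in X,
\qquad h\in R,\quad 1\leq i\leq m .
\]
Since $\varphi$ is equivariant, $P_{h,i}(\eta)$ depends on $h$ only
through its coset. Since $\varphi$ is dominant, so is the resulting map
$\mathcal Y\dashrightarrow X^s$. By Terracini's Lemma we obtain a
rational map
\[
\Phi\colon\mathcal Y\dashrightarrow\Gr(f(s),W),
\qquad
\Phi(\eta)=\sum_{h,i}\widehat T_{P_{h,i}(\eta)}X .
\]
For $g\in H$ we have
\[
P_{h,i}(g\eta)=h^{-1}\varphi(\eta_i(hg))=g\,P_{hg,i}(\eta),
\]
and $hg$ runs through all cosets as $h$ does. Hence
$\Phi(g\eta)=g\,\Phi(\eta)$. By Lemma~\ref{lem:down}, the group $H$ fixes
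a point of $\Gr(f(s),W)$.
\end{proof}

\subsection{Tensors and spinors}

\begin{theorem}[Divisibility Theorem]\label{thm:divisibility}
Suppose that $X$ has Heisenberg symmetry. Then, for every $s\geq1$, both
$\dim\sigma_s(X)+1$ and $\delta_s(X)$ are multiples of $\gcd(s,N)$.
\end{theorem}

\begin{proof}
The abelian group $U$ has order $N$, so it has a subgroup $\Gamma$ of
order $\gcd(s,N)$. We apply Proposition~\ref{prop:limit} with
$H=\Gamma\times\widehat U$ and $H_0=\widehat U$.

The variety $X$ may be singular, so we construct $Y$ separately. Choose
an isomorphism $\TT\simeq(\CC^*)^q$, and let $\TT$ act on $\CC^q$ by
multiplication of coordinates. Let
\[
Y=\CC^q\times X_{\mathrm{reg}},
\]
where $H_0\subseteq\TT$ acts on the first factor only. Every point
$(0,P)$ is fixed. The formula $\varphi(t,P)=t\cdot P$, for
$t\in\TT\subseteq\CC^q$, defines a dominant $H_0$-equivariant rational
map $Y\dashrightarrow X$.

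We obtain a subspace of dimension $f(s)$ that is stable under
$\Gamma\times\widehat U$. By Lemma~\ref{lem:cosets}, $\gcd(s,N)$ divides
$f(s)$. It also divides $sd$ and $N$, and therefore $\delta_s(X)$.
\end{proof}

\subsection{Flag varieties}

\begin{theorem}\label{thm:flagdim}
Let $c=\gcd(n_1,\ldots,n_k)$ be the greatest common divisor of the column
heights of $\lambda$. For $s\geq1$ put $g=\gcd(n,sc)$. Then
\[
\dim\sigma_s(F_{\lambda,n})+1\equiv0
\pmod{\frac{g}{\gcd(g,|\lambda|)}} .
\]
\end{theorem}

\begin{proof}
Index the standard basis of $\CC^n$ by $\ZZ/n$, and let $\zeta$ be a
primitive $n$-th root of unity. Put $Se_u=e_{u+1}$ and
$De_u=\zeta^ue_u$, so that $DS=\zeta SD$. Let $g_0=\gcd(g,c)$, and
consider the abelian groups
\[
H=\langle S^{n/g},D\rangle\ \supseteq\ H_0=\langle S^{n/g_0},D\rangle
\]
in $\PGL_n\subseteq\PGL(\Sch_\lambda\CC^n)$. The index of $H_0$ is
$g/g_0$. It divides $s$, because $g$ divides $sc$.

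The orbits of $S^{n/g_0}$ on the basis have $g_0$ elements, and $g_0$
divides every $n_i$. So there is a flag of coordinate subspaces of
dimensions $n_1,\ldots,n_k$, each spanned by a union of such orbits. This
flag is fixed by $H_0$. Proposition~\ref{prop:limit}, with
$Y=X=F_{\lambda,n}$, gives an $H$-stable subspace of
$\Sch_\lambda\CC^n$ of dimension $f(s)$.

On $\Sch_\lambda\CC^n$ the operators $D$ and $S^{n/g}$ commute up to the
scalar $\zeta^{|\lambda|n/g}$, which has order $g/\gcd(g,|\lambda|)$.
Lemma~\ref{lem:det} completes the proof.
\end{proof}

\begin{example}
Take $\lambda=(2)$ and let $s$ divide $n$, so that $g=s$. Symmetric
matrices of rank at most $s$ form a cone of dimension $sn-\binom s2$. This
is a multiple of $s/\gcd(s,2)$, and it is not a multiple of $s$ when $s$
is even. So the denominator in Theorem~\ref{thm:flagdim} is necessary.
\end{example}

\section{Exact generic ranks}
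\label{sec:perfect}

\subsection{A uniform bound for the defect}

In this subsection we assume that $X$ is preserved by a subgroup
$G\subseteq\PGL(W)$ for which the only stable subspaces are $0$ and $W$.
By Lemma~\ref{lem:cosets}, this holds whenever $X$ has Heisenberg
symmetry. Put $\Delta_s=f(s)-f(s-1)$. For general points, Terracini's
Lemma gives
\begin{equation}\label{eq:increment}
d-\Delta_{m+1}
=\dim\Bigl(\widehat T_PX\cap
\bigl(\widehat T_{P_1}X+\cdots+\widehat T_{P_m}X\bigr)\Bigr).
\end{equation}
Thus $d=\Delta_1\geq\Delta_2\geq\cdots\geq0$. Since $X$ is nondegenerate,
$\sum_s\Delta_s=N$. We recall the Stationarity Lemma of \cite{BC} with
its proof.

\begin{lemma}[Stationarity]\label{lem:stationarity}
If $\Delta_{m+1}=\Delta_{m+2}<d$, then $\Delta_{m+1}=0$.
\end{lemma}

\begin{proof}
For a tuple $\mathbf P$ of smooth points of $X$, write $T(\mathbf P)$ for
the sum of their affine tangent spaces. Let $P\in X$ and
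$\mathbf P,\mathbf Q\in X^m$ be general. By \eqref{eq:increment}, the
space $\widehat T_PX\cap T(\mathbf P)$ is nonzero and does not grow when
one more general point is added to $\mathbf P$. By symmetry it does not
change when one point of $\mathbf P$ is replaced by another general
point. After $m$ replacements we get
\[
\widehat T_PX\cap T(\mathbf P)=\widehat T_PX\cap T(\mathbf Q).
\]
Let $W_0$ be the set of vectors that lie in $T(\mathbf Q)$ for all
$\mathbf Q$ in some dense open subset of $X^m$. This is a $G$-stable
subspace. Fixing $P$ and $\mathbf P$ in the last equality shows that
$W_0\neq0$. Hence $W_0=W$, so $f(m)=N$ and $\Delta_{m+1}=0$.
\end{proof}

\begin{proposition}\label{prop:bound}
For every $s\geq1$ one has $\delta_s(X)\leq(d^2-1)/8$.
\end{proposition}

\begin{proof}
The defect is the smaller of the two numbers
\[
sd-f(s)=\sum_{i\leq s}(d-\Delta_i),
\qquad
N-f(s)=\sum_{i>s}\Delta_i .
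\]
We may assume that both are positive. Then $x=\Delta_s$ satisfies
$0<x<d$. By Lemma~\ref{lem:stationarity}, no value strictly between $0$
and $d$ occurs twice in the nonincreasing sequence $(\Delta_i)$.
Therefore
\[
sd-f(s)\leq1+2+\cdots+(d-x),
\qquad
N-f(s)\leq1+2+\cdots+(x-1).
\]
One of $d-x$ and $x-1$ is at most $(d-1)/2$. The corresponding sum is at
most $\frac12\cdot\frac{d-1}2\cdot\frac{d+1}2=(d^2-1)/8$.
\end{proof}

The bound is attained by symmetric matrices of odd size $d$, with
$s=(d+1)/2$.

\subsection{The perfect case}

\begin{theorem}\label{thm:perfect}
Suppose that $X$ has Heisenberg symmetry, that $d$ divides $N$, and that
$8N\geq d^3$. Then
\[
\dim\sigma_s(X)=\min\{sd,N\}-1\qquad\text{for every }s\geq1 .
\]
In particular, the generic rank of $X$ is $N/d$.
\end{theorem}

\begin{proof}
Put $r=N/d$, so that $\gcd(r,N)=r$. By Theorem~\ref{thm:divisibility},
the defect $\delta_r(X)$ is a multiple of $r$. By
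Proposition~\ref{prop:bound},
\[
0\leq\delta_r(X)<d^2/8\leq r .
\]
Hence $\delta_r(X)=0$, which means that $W$ is the direct sum of $r$
general affine tangent spaces. Fewer of them are then independent, and
more of them span $W$.
\end{proof}

\begin{corollary}[Perfect formats]\label{cor:formats}
Let $N=a_1\cdots a_k$ and $d=1+\sum_i(a_i-1)$. If $d$ divides $N$ and
$8N\geq d^3$, then the format $a_1\times\cdots\times a_k$ is perfect.
\end{corollary}

For instance, tensors of format $10\times11\times12\times14$ have $d=44$
and generic rank $420$. The theorem applies in the same way when the
summands are not of rank one.

\begin{example}[Block terms]
Let $X\subseteq\PP((\CC^a)^{\otimes4})$ consist of the tensors of
multilinear rank at most $(2,2,2,2)$. A general one determines four
planes in $\CC^a$ and an element of their tensor product, so
\[
d=4\cdot2(a-2)+16=8a .
\]
For even $a\geq64$, Theorem~\ref{thm:perfect} shows that the generic rank
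of $X$ is exactly $a^3/8$. The upper bound of \cite{BC} is $a^3/8+8a$.
\end{example}

\section{Degrees and numbers of decompositions}
\label{sec:degrees}

\noindent In this section we consider values of $s$ with
$\dim\sigma_s(X)=sd-1$. The pairs formed by $s$ independent points of $X$
and a point of their span make up an irreducible variety of the same
dimension. So a general point of $\sigma_s(X)$ lies in the span of
finitely many $s$-element subsets of $X$. We call these subsets its
\emph{decompositions}, and we denote their number by $\nu_s(X)$. We set
\[
\tau_s(X)=s\,\nu_s(X)\deg\sigma_s(X).
\]
If $\sigma_s(X)=\PP(W)$, then $\tau_s(X)=s\,\nu_s(X)$.

\subsection{Invariant zero-cycles}

Section~\ref{sec:divisibility} used abelian groups whose lifts to
$\GL(W)$ fail to commute. Here we use groups whose lifts do commute.

\begin{proposition}\label{prop:cycle}
Assume that $\dim\sigma_s(X)=sd-1$. Let $H\subseteq\PGL(W)$ be a finite
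group preserving $X$, and suppose that the lifts of its elements to
$\GL(W)$ commute. If an integer $M$ divides the cardinality of every
$H$-orbit in $X$, then $M$ divides $\tau_s(X)$.
\end{proposition}

\begin{proof}
Let $\kappa=N-sd$ be the codimension of $\sigma_s(X)$, and let
$L\in\Gr(\kappa+1,W)$ be general. Then $\PP(L)$ meets $\sigma_s(X)$ in
$\deg\sigma_s(X)$ points, each with $\nu_s(X)$ decompositions. Adding up
the points of all these decompositions gives an effective zero-cycle of
degree $\tau_s(X)$ on $X$. This assignment has constructible graph, so in
characteristic zero it defines a rational map
\[
\Gr(\kappa+1,W)\dashrightarrow\Sym^{\tau_s(X)}X .
\]
The map is $H$-equivariant. Commuting matrices can be triangularized
simultaneously, so $H$ fixes a point of the Grassmannian. By
Lemma~\ref{lem:down}, there is an $H$-invariant effective zero-cycle of
degree $\tau_s(X)$ on $X$. Such a cycle is a sum of orbits.
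\end{proof}

We find $H$ inside the following groups. Let $p$ be a prime, $\zeta$ a
primitive $p$-th root of unity, and $S,D$ the operators
$e_u\mapsto e_{u+1}$ and $e_u\mapsto\zeta^ue_u$ on $\CC^p$. A space $V$
with $v_p(\dim V)=\alpha$ can be written as
$(\CC^p)^{\otimes\alpha}\otimes V'$. The group
$\mathsf E(V)=(\FF_p^2)^{\alpha}$ embeds in $\PGL(V)$ through the
matrices
\[
\bigl((u_1,v_1),\ldots,(u_\alpha,v_\alpha)\bigr)\longmapsto
S^{u_1}D^{v_1}\otimes\cdots\otimes S^{u_\alpha}D^{v_\alpha}
\otimes\mathrm{Id}_{V'} .
\]
The matrices of $x,y\in\mathsf E(V)$ commute up to $\zeta^{\omega(x,y)}$.
Here $\omega$ is a symplectic form, for which $\mathsf E(V)$ is the
orthogonal sum of its $\alpha$ planes. By Lemma~\ref{lem:det}, a subgroup
of $\mathsf E(V)$ that preserves a subspace of dimension prime to $p$ is
isotropic for $\omega$.

\subsection{Segre varieties}

\begin{theorem}\label{thm:segredeg}
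Let $X=\PP^{a_1-1}\times\cdots\times\PP^{a_k-1}$ be a Segre variety, and
assume that $\dim\sigma_s(X)=sd-1$. For a prime $p$ put
$\alpha_i=v_p(a_i)$ and $\alpha=\sum_i\alpha_i$. Then
\begin{align}
v_p(\tau_s(X))&\geq
\min\bigl\{\lfloor\alpha/2\rfloor,\ \alpha-\max\nolimits_i\alpha_i\bigr\},
\label{eq:first}\\
v_p(\tau_s(X))&\geq\alpha-2\sqrt{\alpha_1^2+\cdots+\alpha_k^2}.
\label{eq:second}
\end{align}
\end{theorem}

\begin{proof}
Put $\mathsf E_i=\mathsf E(\CC^{a_i})$. The orthogonal sum
$\mathsf E=\bigoplus_i\mathsf E_i$ has dimension $2\alpha$ and acts on
$X$ factor by factor. Call a subspace
$\Lambda_1\oplus\cdots\oplus\Lambda_k$, with
$\Lambda_i\subseteq\mathsf E_i$ Lagrangian, a \emph{product Lagrangian}.
For an isotropic subspace $H\subseteq\mathsf E$, let $\mu(H)$ be the
largest dimension of its intersection with a product Lagrangian.

The lifts of such an $H$ to $\GL(W)$ commute. The stabilizer in $H$ of a
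point of $X$ preserves a line in each factor. Its projection to each
$\mathsf E_i$ is therefore isotropic, so it lies in a product Lagrangian.
Proposition~\ref{prop:cycle} gives
\begin{equation}\label{eq:general}
v_p(\tau_s(X))\geq\dim H-\mu(H).
\end{equation}
It remains to choose $H$.

\smallskip
\noindent\textit{The first bound.}
Let $e$ be the right-hand side of \eqref{eq:first}. Among the $\alpha$
planes of $\mathsf E$ we can form $e$ disjoint pairs, each joining two
different summands $\mathsf E_i$. Indeed, if some
$\alpha_i\geq\alpha/2$, pair every plane outside $\mathsf E_i$ with a
plane of $\mathsf E_i$. Otherwise, list the planes summand by summand,
and pair the $j$-th with the $(j+\lceil\alpha/2\rceil)$-th for
$j\leq\lfloor\alpha/2\rfloor$.

In each pair take the isotropic subspace $\{((u,v),(u,-v))\}$, and let
$H$ be the sum of these subspaces. It has dimension $2e$, with two
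coordinates $u,v$ for each pair. Let $b_i$ be the number of pairs meeting
$\mathsf E_i$, so that $\sum_ib_i=2e$.

Let $H'$ be the intersection of $H$ with a product Lagrangian. Choose
$\dim H'$ of the coordinates that are linearly independent on $H'$. The
projection of $H'$ to $\mathsf E_i$ is an isotropic subspace of a sum of
$b_i$ planes, so it has dimension at most $b_i$. Hence at most $b_i$ of
the chosen coordinates belong to pairs meeting $\mathsf E_i$. Each pair
meets two summands, and so $2\dim H'\leq\sum_ib_i=2e$. Thus
$\mu(H)\leq e$, and \eqref{eq:general} gives \eqref{eq:first}.

\smallskip
\noindent\textit{The second bound.}
Put $Q=\sum_i\alpha_i^2$ and $j=\lfloor2\sqrt Q\rfloor+1$. We may assume
$\alpha>2\sqrt Q$. Then $j\leq\alpha$, and $Q>4$ because $Q\geq\alpha$.

A symplectic space of dimension $2\beta$ over $\FF_p$ has
$\ell(\beta)=\prod_{t=1}^\beta(p^t+1)$ Lagrangians, and
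$\ell(\beta)\leq p^{\beta(\beta+3)/2}\leq p^{2\beta^2}$. So there are at
most $p^{2Q}$ product Lagrangians. Each of them has
\[
\prod_{t=\alpha-j+1}^{\alpha}(p^t-1)\Big/\prod_{t=1}^{j}(p^t-1)
\]
subspaces of dimension $j$. A given isotropic subspace of dimension $j$
lies in a proportion
\[
\frac{\ell(\alpha-j)}{\ell(\alpha)}
=\prod_{t=\alpha-j+1}^{\alpha}(p^t+1)^{-1}
\]
of all Lagrangians of $\mathsf E$. Since $\prod_{t\geq1}(1-p^{-t})>1/4$,
the proportion of Lagrangians $H$ with $\mu(H)\geq j$ is less than
\[
p^{2Q}\Big/\prod_{t=1}^{j}(p^t-1)\ <\ 4\,p^{\,2Q-j(j+1)/2}\ <\ 1 .
\]
The last inequality holds because $j(j+1)/2>2Q+\sqrt Q>2Q+2$. So some
Lagrangian $H$ has $\mu(H)\leq j-1\leq2\sqrt Q$, and
\eqref{eq:general} gives \eqref{eq:second}.
\end{proof}

\begin{corollary}\label{cor:powers}
Let $X=(\PP^{a-1})^k$ with $k\geq4$, and assume that
$\dim\sigma_s(X)=sd-1$. Then $a^{\lfloor k-2\sqrt k\rfloor}$ divides
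$s\,\nu_s(X)\deg\sigma_s(X)$.
\end{corollary}

\begin{proof}
For every prime $p$, the right-hand side of \eqref{eq:second} equals
$v_p(a)(k-2\sqrt k)$.
\end{proof}

The exponent cannot be replaced by $k$. Indeed, for $a=2$ and $s=1$ one
has $\tau_1(X)=k!$, which is not a multiple of $2^k$.

\begin{example}
In a perfect format, \eqref{eq:first} restricts the number of
decompositions of a general tensor. The formats $(2,2,3,4)$, $(2,3,3,4)$
and $(2,2,2,3,3)$ have generic ranks $6$, $8$ and $9$. Their numbers of
decompositions must be multiples of $2$, $3$ and $2$, respectively. This
agrees with the numerical counts $4$, $471$ and $18854$ of \cite{HOOS}.
\end{example}

\subsection{Flag varieties}

\begin{theorem}\label{thm:flagdeg}
Let $p$ be a prime that divides $|\lambda|$ but does not divide all
column heights of $\lambda$. If $\dim\sigma_s(F_{\lambda,n})=sd-1$, then
\[
v_p\bigl(\tau_s(F_{\lambda,n})\bigr)\geq v_p(n).
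\]
\end{theorem}

\begin{proof}
Put $\alpha=v_p(n)$ and $H=\mathsf E(\CC^n)$, a group of order
$p^{2\alpha}$. On $\Sch_\lambda\CC^n$ the commutators of its lifts are
powers of $\zeta^{|\lambda|}=1$. The stabilizer of a flag preserves a
subspace of $\CC^n$ of dimension prime to $p$. It is therefore isotropic,
and has order at most $p^\alpha$. So $p^\alpha$ divides the cardinality
of every orbit, and Proposition~\ref{prop:cycle} applies.
\end{proof}

We end with the family $F_{(2,1),n}\simeq\Fl(1,2;\CC^n)$, for which
$N=n(n^2-1)/3$ and $d=2n-2$. The classification theorem of \cite{BCI}
states that, for $n\geq3$, the variety $\sigma_s(F_{(2,1),n})$ has the
expected dimension unless $(n,s)$ is $(3,2)$ or $(4,3)$.

\begin{corollary}\label{cor:twostep}
Let $n\geq6$ be a multiple of $3$. A general element of
$\Sch_{(2,1)}\CC^n$ has rank $n(n+1)/6$ with respect to $F_{(2,1),n}$,
and its number of minimal decompositions is a positive multiple of $3$.
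In particular, it is not identifiable.
\end{corollary}

\begin{proof}
The number $r=N/d=n(n+1)/6$ is an integer. By \cite{BCI}, the variety
$\sigma_r(F_{(2,1),n})$ is the whole space, so
$\tau_r(F_{(2,1),n})=r\,\nu_r(F_{(2,1),n})$.
Theorem~\ref{thm:flagdeg} applies with $p=3$. Since $v_3(r)=v_3(n)-1$, it
shows that $3$ divides $\nu_r(F_{(2,1),n})$.
\end{proof}

\end{document}
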